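\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\title[One-fixed-point actions without the gap hypothesis]
{Smooth one-fixed-point actions on spheres without the gap hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real representation of a finite group $G$ whose irreducible constituents all have multiplicity at least $4\log_2|G|$. We give a necessary and sufficient condition for $V$ to be the tangential module of a smooth one-fixed-point action on a sphere in which every subgroup fixes either that point alone or a sphere of positive dimension. No gap hypothesis is assumed, and nothing is added to $V$. It follows that every nonsolvable group acts effectively on $S^n$ with exactly one fixed point for all large $n$. For a nonabelian simple group this holds as soon as $n$ exceeds a fixed power of the least degree of a faithful representation. For $SL(r,2)$ with $r$ prime, the least possible $n$ is $4^{r+o(r)}$.
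\end{abstract}

\maketitle

\section{Introduction}

In this paper $G$ is a finite group, and all manifolds and all actions on them are smooth. A \emph{$G$-module} is a finite-dimensional orthogonal real representation $V$, with unit sphere $S(V)$ and unit disk $D(V)$. A \emph{homology sphere} is a closed manifold with the integral homology of a sphere. An action on a manifold $\Sigma$ is a \emph{one-fixed-point action} if $\Sigma^G$ is a single point $x$, and $T_x\Sigma$ is then its \emph{tangential module}. We write $\ell=\ell(G)$ for the greatest length of a chain $1=G_0<\dots<G_\ell=G$ of subgroups. Thus $\ell\le\log_2|G|$.

The central problem about these actions is the following one; see \cite[Question 1.1]{Tam}.

\begin{quest}\label{quest}
Given $G$, what is the set $\bN_G$ of integers $n$ such that $S^n$ has an effective one-fixed-point $G$-action?
\end{quest}

Montgomery and Samelson \cite{MonSam} expected that no such actions exist. The first example, an action of $SL(2,5)$ on $S^7$, is due to Stein \cite{Ste}, and Petrie \cite{Pet} found many more. By the work of Oliver \cite{Oli1}, Laitinen--Morimoto--Pawa\l owski \cite{LMP} and Laitinen--Morimoto \cite{LM}, the set $\bN_G$ is nonempty exactly when $G$ acts on some disk without fixed points. These groups are called Oliver groups, and they include all nonsolvable groups. No $\bN_G$ contains an integer less than $6$ (see \cite{BKS}), and $\bN_{A_5}$ contains all other positive integers \cite{Mor1,BM}. Tamura \cite{Tam} proved that $6\in\bN_G$ only for $A_5$, $S_5$ and $A_5\times C_2$. The whole set $\bN_G$ is known for several further groups with $A_5$ as a composition factor; see \cite{MT,Mor3} and the recent account in \cite{MS}.

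Much less is known for large groups. For a simple group $G$, the tangential modules in \cite{LMP,LM} are multiples of the reduced regular representation, so the spheres have dimension at least $|G|-1$. Morimoto \cite{Mor2} realized other modules after adding many copies of this representation. These constructions rest on equivariant surgery under a \emph{gap hypothesis}. Roughly, it asks that $\dim V^P\ge 2\dim V^H$ when $P<H$ and $P$ has prime-power order. Small modules can be very far from satisfying it. For example, a $3$-cycle in $A_r$ fixes all but a fraction $O(1/r)$ of a given tensor power of the permutation module.

We construct one-fixed-point actions without such a hypothesis. Call a one-fixed-point action on $\Sigma$, with fixed point $x$, \emph{almost semilinear} if each $\Sigma^H$ is either $\{x\}$ or a homology sphere of positive dimension. Consider two conditions on a $G$-module $V$.
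\begin{itemize}
\item[(S)] If $H$ is a normal subgroup of prime index in $K\le G$ and $V^H\ne0$, then $V^K\neq0$.
\item[(T)] There are no $H,K\le G$ with $V^H\ne0$, $V^K\ne0$ and $V^{H\cap K}=V^H\oplus V^K$.
\end{itemize}
Both depend only on the set of irreducible constituents of $V$. They come from Smith theory and from intersection numbers, which are the main tools for excluding actions in \cite{MT,Tam,MS}. Our main theorem says that, for almost semilinear actions with logarithmic multiplicities, there are no other obstructions.

\begin{thm}\label{thm:main}
Let $V\neq0$ be a $G$-module with $V^G=0$ in which every irreducible constituent has multiplicity at least $4\ell(G)$. The following are equivalent.
\begin{enumerate}
\item $V$ is the tangential module of an almost semilinear one-fixed-point action on a homology sphere.
\item $V$ satisfies {\rm(S)} and {\rm(T)}.
\item $V$ is the tangential module of a one-fixed-point action on a standard sphere in which the fixed set of every subgroup is either a point or diffeomorphic to a standard sphere of positive dimension.
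\end{enumerate}
\end{thm}

This answers Question~\ref{quest} up to finitely many dimensions for every nonsolvable group. For simple groups the undecided range has polynomial size.

\begin{thm}\label{thm:simple}
\begin{enumerate}
\item If $G$ is nonsolvable, then $\bN_G$ contains all sufficiently large integers.
\item There is an absolute constant $C$ with the following property. Let $G$ be a nonabelian simple group, and let $\mu$ be the least dimension of a faithful $G$-module. Then $\bN_G$ contains every integer $n\ge\mu^C$, and no integer $n<\mu$.
\end{enumerate}
\end{thm}

For particular families the bounds can be made explicit. In the first family below they replace a factorial by a polynomial. In the second they determine the growth rate of the least dimension.

\begin{thm}\label{thm:families}
\begin{enumerate}
\item Let $r\ge25$. Every integer $n\ge4r^9$ lies in $\bN_{A_r}$ and in $\bN_{S_r}$, while $\min\bN_{A_r}\ge r(r-3)/2$.
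\item If $r\ge17$ is prime, then $\frac17\,4^r\le\min\bN_{SL(r,2)}\le4r^2\,4^r$.
\end{enumerate}
\end{thm}

\begin{rem}
A group that has a module $V\ne0$ with $V^G=0$ satisfying (S) is nonsolvable, so solvable Oliver groups are not covered. We do not claim that the multiplicity $4\ell(G)$ or the exponent $9$ is best possible. The classification of finite simple groups is used for Theorems~\ref{thm:simple} and~\ref{thm:families}, but not for Theorem~\ref{thm:main}.
\end{rem}

Put $\cF=\{H\le G: V^H\ne0\}$. A $G$-space $Y$ is \emph{$\cF$-contractible} if $Y^H$ is contractible for $H\in\cF$ and empty for $H\notin\cF$. The existence part of Theorem~\ref{thm:main} comes from two lemmas, in which $V$ is as in that theorem.

\begin{lem}\label{lem:model}
If $V$ satisfies {\rm(S)}, then $S(V)$ is the union of two compact $\cF$-contractible $G$-submanifolds $B$ and $B'$ of codimension zero with $B\cap B'=\partial B=\partial B'$.
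\end{lem}

\begin{lem}\label{lem:bound}
If $V$ satisfies {\rm(S)} and {\rm(T)}, then $S(V)$ bounds a compact $\cF$-contractible $G$-manifold.
\end{lem}

To prove Lemma~\ref{lem:bound} we compare $B'$ with $B$ one orbit type at a time, in the spirit of Browder--Quinn \cite{BQ}. We use an equivariant connected sum operation $\Phi$ that represents an idempotent of the Burnside ring. Sums of this kind are used in \cite{LMP,LM} to remove surgery obstructions, by way of Dress induction. Without a gap hypothesis there are further obstructions, with coefficients in the unstable homotopy groups of the complements of the singular sets. The new point is that $\Phi$ acts nilpotently on these as well. We split the homotopy groups according to the lattice of isotropy groups, and we deduce from (T) that the part which $\Phi$ does not kill lies above the relevant dimension.

Lemmas~\ref{lem:model} and~\ref{lem:bound} are proved in Sections~\ref{sec:model} and~\ref{sec:bound}, and the theorems in Section~\ref{sec:thms}.

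\section{Preliminaries}\label{sec:prelim}

We use equivariant collars, tubular neighborhoods and triangulations freely, and we round corners without comment. The first two lemmas give the necessary conditions.

\begin{lem}[{Smith; \cite[III.5.1]{Bre}}]\label{lem:smith}
If a $p$-group acts on a homology sphere, then its fixed set is empty or a mod $p$ homology sphere. In particular, it is not a single point.
\end{lem}

\begin{lem}[cf.\ \cite{MT,Tam}]\label{lem:intersect}
Let $G$ act on a closed manifold $\Sigma$, let $x\in\Sigma^G$ and $V=T_x\Sigma$, and let $P\le H\cap K$. Suppose that $\Sigma^P$ is a mod $2$ homology sphere and that $V^P=V^H\oplus V^K$ with both summands nonzero. Then $\Sigma^H\cap\Sigma^K\ne\{x\}$.
\end{lem}

\begin{proof}
Otherwise the components of $\Sigma^H$ and $\Sigma^K$ through $x$ are closed submanifolds of $\Sigma^P$, of positive complementary dimensions, with mod $2$ intersection number $1$.
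\end{proof}

We need two deeper results.

\begin{thm}[Oliver \cite{Oli2}]\label{thm:oliver}
Let $\cF$ be a nonempty family of subgroups of $G$, closed under conjugation and under passage to subgroups. Suppose that $K\in\cF$ whenever $H\trianglelefteq K$, $H\in\cF$ and $K/H$ is solvable. Then there is a finite $\cF$-contractible $G$-CW complex.
\end{thm}

\begin{thm}[Dress \cite{Dre}]\label{thm:dress}
Let $W$ be a finite group and $\omega:W\to\{\pm1\}$ a homomorphism. An element of the Wall group $L^h_n(\bZ[W],\omega)$ is zero if its restriction to every hyperelementary subgroup is zero.
\end{thm}

Let $Y$ be a finite based $W$-CW complex on which $W$ acts freely away from the base point. For a $\bZ[W]$-module $\pi$, we write $\widetilde H^*_W(Y;\pi)$ for the cohomology of $\operatorname{Hom}_W(\widetilde C_*(Y),\pi)$.

\begin{lem}\label{lem:shift}
Let $\gamma:Y\to Y$ be a based $W$-map that induces zero on $\widetilde H^j(Y;\bZ)$ for all $j\ge j_0$. Then $\gamma^*$ is nilpotent on $\widetilde H^j_W(Y;\pi)$ for all $j\ge j_0$ and all $\pi$.
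\end{lem}

\begin{proof}
We use downward induction on $j$, starting above $\dim Y$. Choose an exact sequence $0\to\pi'\to F\to\pi\to0$ with $F$ free. Then
\[
\widetilde H^j_W(Y;F)\to\widetilde H^j_W(Y;\pi)\to\widetilde H^{j+1}_W(Y;\pi')
\]
is exact. The first group is naturally a sum of copies of $\widetilde H^j(Y;\bZ)$, and the induction hypothesis applies to the last.
\end{proof}

From here to the end of Section~\ref{sec:bound}, $V$ is as in Theorem~\ref{thm:main} and satisfies (S). Then $G$ is nonsolvable, so $\ell\ge2$. Let $\cI\subset\cF$ be the set of isotropy groups of points of $S(V)$. It is closed under conjugation and intersection. For $H\in\cF$, the pointwise stabilizer $\overline H$ of $V^H$ is the least member of $\cI$ containing $H$. We write $V_H$ for the orthogonal complement of $V^H$. For a $G$-space $Y$, we write $Y^{>H}$ for the set of points whose isotropy group properly contains $H$.

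The multiplicities enter only through the following fact, which is clear on decomposing $V$ into irreducible modules.
\begin{itemize}
\item[(M)] If $T\subsetneq T'$ are obtained from the subspaces $V^H$ by sums and intersections, then $\dim T'-\dim T\ge4\ell$.
\end{itemize}
In particular $\dim V^H\ge4\ell\ge8$ for $H\in\cF$.

\section{Proof of Lemma \ref{lem:model}}\label{sec:model}

We first control the isotropy groups and the dimension of Oliver's complex. For modules over orbit categories, and for dimension estimates of this kind, see \cite{Luc}.

\begin{prop}\label{prop:X}
There is a finite $\cF$-contractible $G$-CW complex $X$ with isotropy groups in $\cI$ and $\dim X\le\ell+1$.
\end{prop}

\begin{proof}
By (S) and Theorem~\ref{thm:oliver} there is a finite $\cF$-contractible complex $Y_0$. In a $G$-space with isotropy groups in $\cI$, the groups $H$ and $\overline H$ have the same fixed points. We can therefore replace the cells $G/H\times D^i$ of $Y_0$, in order of dimension, by cells $G/\overline H\times D^i$. This gives a complex $Y$ and a $G$-map $q:Y_0\to Y$. Every $G$-map or $G$-homotopy from $Y_0$ to $Y$ factors uniquely through $q$. Since $Y_0$ is $\cF$-contractible, there is a $G$-map $q':Y\to Y_0$, and $q'q\simeq\mathrm{id}$. Hence $qq'q\simeq q$, and so $qq'\simeq\mathrm{id}$. Thus $Y$ is $\cF$-contractible.

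The chain complexes $C_*(Y^J)$, $J\in\cI$, form a finite free resolution $C_*$ of the constant module $\bZ$ over the category of orbits $G/J$, $J\in\cI$. By the nerve theorem, $Y^{>J}$ is homotopy equivalent to the order complex of $\{K\in\cI:K>J\}$, which has dimension at most $\ell-2$. So $H^j(Y^J,Y^{>J};\bZ)=0$ for $j\ge\ell$. Lemma~\ref{lem:shift}, applied to the identity map, gives
\[
H^j_{N_G(J)/J}(Y^J,Y^{>J};\pi)=0\qquad(j\ge\ell)
\]
for all $\pi$. These are the Bredon cohomology groups of $Y$ for coefficient systems supported on one conjugacy class. Every coefficient system has a finite filtration with such quotients, so the constant module has projective dimension less than $\ell$.

It follows that $\ker(C_\ell\to C_{\ell-1})$ is projective. It has a finite free resolution, so it is stably free. Make it free by adding trivially attached $\ell$-cells to the $\ell$-skeleton of $Y$. The nonempty fixed sets of the resulting complex are $(\ell-1)$-connected. By the Hurewicz theorem we can attach $(\ell+1)$-cells along a basis, and this gives $X$.
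\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Put $d=\ell+1$, so that $4\ell\ge2d+2$. We thicken $X$ inside $S(V)$, using one equivariant handle for each equivariant cell. Suppose that a subcomplex has been thickened to $B_0$, and that the next cell is $G/K\times D^j$. Its attaching map gives a map $S^{j-1}\to B_0^K$.

Now $B_0^K$ has handles of index at most $d$. By (M), the sphere $S(V^K)$ has dimension at least $2d+1$, and $S(V)^{>K}$ has codimension at least $2d+2$ in it. By general position we can move the attaching map into $\partial B_0^K$ and extend it to a neatly embedded disk in $S(V^K)\setminus\Int B_0^K$. We can also arrange that this disk misses $S(V)^{>K}$ and embeds in the quotient by $N_G(K)/K$. A tubular neighborhood of its $G$-orbit is the new handle.

In the end we obtain $B\subset S(V)$ that is $G$-homotopy equivalent to $X$. Let $B'=S(V)\setminus\Int B$. For $H\in\cF$, the handles of $B^H$ have index at most $\dim B^H-3$, so $\partial B^H$ is simply connected. By van Kampen's theorem and Alexander duality, $(B')^H$ is contractible. For $H\notin\cF$ it is empty.
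\end{proof}

\section{Proof of Lemma \ref{lem:bound}}\label{sec:bound}

In this section $V$ also satisfies (T), and $B$ and $B'$ are as in Lemma~\ref{lem:model}.

A \emph{filling} is a compact $\cF$-contractible $G$-manifold $E$ with a collared boundary identified with $\partial B$. For $H\in\cF$, the connected manifolds $E^{\overline H}\subset E^H$ have the same nonempty boundary, so they are equal. Thus the isotropy groups of $E$ lie in $\cI$, and $\dim E^H=\dim V^H-1$.

Write $E\sim E'$ if $E\cup_{\partial B}E'$ bounds a compact $\cF$-contractible $G$-manifold. We regard that manifold as a cobordism from $E$ to $E'$ which is a product along $\partial B$. This is an equivalence relation, and we have to prove that $B'\sim B$.

\subsection*{The operation $\Phi$}

Let $Z$ be the $G$-set that consists of the simplices of an equivariant triangulation of $B$ and one additional fixed point $z_0$. The isotropy groups of $Z\setminus\{z_0\}$ are exactly the members of $\cI$. Put $s(z_0)=1$, and $s(z)=-(-1)^{\dim z}$ for $z\ne z_0$. Then
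\begin{equation}\label{eq:zero}
\sum_{z\in Z^H}s(z)=1-\chi(B^H)=0\qquad(H\in\cF).
\end{equation}

We define a $G$-embedding $\iota:Z\times B\to\Int B$, $(z,b)\mapsto\iota_z(b)$, where $G$ acts diagonally. Let $\iota_{z_0}$ push $B$ inwards along a collar. Now take one $z$ from each other orbit and put $K=G_z$. Choose $x\in\Int B\setminus\iota_{z_0}(B)$ with $G_x=K$, using different orbits for different $z$, and choose $y\in S(V^K)\setminus B$. Let $\lambda$ be stereographic projection from $y$ onto $y^\perp$, followed by a linear isometry $y^\perp\to x^\perp$ that is the identity on $V_K$. Writing $[v]=v/|v|$, put
\[
\iota_z(b)=[x+\epsilon\lambda(b)],\qquad\iota_{gz}=g\iota_zg^{-1},
\]
where $\epsilon>0$ is small. We choose the isometry so that $\iota_z:B^K\to B^K$ multiplies the orientation by $s(z)$.

The $V_K$-component of $\iota_z(b)$ is a positive multiple of that of $b$. This gives the following properties for all $z\in Z$ and all $H\in\cF$ with $H\le G_z$. For $z_0$ they hold because $\iota_{z_0}$ is equivariantly isotopic to the identity.
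\begin{itemize}
\item[(a)] The map $\iota_z:B^H\to B^H$ multiplies the orientation by $s(z)$.
\item[(b)] On the normal bundle $B^H\times V_H$ of $B^H$, the fiber component of the derivative of $\iota_z$ is equivariantly homotopic to the identity. For $z\ne z_0$ it is a positive scalar function.
\end{itemize}

For a filling $E$, define
\[
\Phi E=\bigl(B\setminus\iota(Z\times\Int B)\bigr)\cup_{Z\times\partial B}(Z\times E).
\]
We identify $\Phi B$ with $B$. Let $f$ be a map from a part of $E$ to $B$ that is the identity on the boundary. It induces a map $\Phi f$ from a part of $\Phi E$ to $B$, equal to the identity on the first piece and to $(z,a)\mapsto\iota_z(f(a))$ on the second.

\begin{lem}\label{lem:Phi}
If $E$ is a filling, then so is $\Phi E$. If $E\sim E'$, then $\Phi E\sim\Phi E'$. Moreover $\Phi B'\sim B'$.
\end{lem}

\begin{proof}
For $H\in\cF$, the set $(\Phi E)^H$ arises from $B^H$ by exchanging contractible pieces for contractible pieces with the same boundaries. So it is contractible. For $H\notin\cF$ it is empty. The second statement follows in the same way, by inserting copies of a cobordism from $E$ to $E'$ into $B\times[0,1]$.

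For the last statement, regard $D(V)$ as a cobordism from $B'$ to $B$. Insert it at every $z\ne z_0$, and insert $B'\times[0,1]$ at $z_0$. A subgroup outside $\cF$ fixes no $z\ne z_0$, so the result is $\cF$-contractible. One end is $\Phi B'$, and the other is $B'$ with a collar attached.
\end{proof}

\subsection*{The homotopy groups of a stratum}

Fix $J\in\cI$ and put
\[
W=N_G(J)/J,\qquad m=\dim B^J,\qquad U=\{b\in\Int B:G_b=J\}.
\]
By (M), $U$ is simply connected. It is the interior of a compact free $W$-manifold. The set $\cL=\{K\in\cI:K\ge J\}\cup\{G\}$ is a lattice. Its meet is intersection, and its join is determined by $V^{K\vee L}=V^K\cap V^L$. The group $W$ acts on $\cL$ by conjugation, and $W_L$ denotes the stabilizer of $L$.

For $K\in\cL\setminus\{G\}$, let $c(K)=\dim V^J-\dim V^K$, and let $h(K)\le\ell$ be the greatest length of a chain from $J$ to $K$ in $\cL$. Define a weight by
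\[
w(K)=c(K)-2h(K)\quad(K\ne G),\qquad w(G)=\dim V^J=m+1.
\]
The next lemma is the only place where (T) is used.

\begin{lem}\label{lem:weight}
We have $w(K\vee L)\le w(K)+w(L)$ for all $K,L\in\cL$.
\end{lem}

\begin{proof}
By (M) we have $w\ge0$, so we may assume that $K,L\ne G$. Let $\delta$ be the codimension of $V^K+V^L$ in $V^J$. Then
\[
c(K)+c(L)=\dim V^J-\dim V^{K\vee L}+\delta.
\]
If $\delta>0$, then $\delta\ge4\ell\ge2h(K)+2h(L)$ by (M), and the inequality follows.

Suppose that $\delta=0$. Then $V^{K\cap L}=V^K+V^L$, so $K\vee L\ne G$ by (T). For every $L'\in\cL$ with $L'\le L$ we have $V^K+V^{L'}=V^J$, and hence $c(K\vee L')=c(K)+c(L')$. Therefore $L'\mapsto K\vee L'$ preserves strict inclusions below $L$. This gives $h(K\vee L)\ge h(K)+h(L)$, and the inequality follows again.
\end{proof}

For $K\in\cL\setminus\{G\}$, choose $x_K\in\Int B$ with isotropy group $K$. For small $\epsilon>0$, the isotropy group of $x_K+\epsilon b$ is $K\cap G_b$. So we can define
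\[
e_K:U\to U,\qquad e_K(b)=[x_K+\epsilon b].
\]
The possible points $x_K$ form a connected set, so the homotopy class of $e_K$ is well defined. Put $e_G=\mathrm{id}$. For $g\in W$ and $z\in Z^J$ we have homotopies of self-maps of $U$:
\begin{equation}\label{eq:rel}
e_Ke_L\simeq e_{K\cap L},\qquad ge_Kg^{-1}\simeq e_{gKg^{-1}},\qquad\iota_z\simeq e_{G_z}.
\end{equation}
Indeed, rescaling deforms $e_Ke_L$ to $b\mapsto[x_K+\epsilon x_L+\epsilon\epsilon'b]$, and $x_K+\epsilon x_L$ has isotropy group $K\cap L$. The second relation is clear. For the third, with $z\neq z_0$, interpolate linearly between $\lambda(b)$ and $b$. Throughout this homotopy the $V_{G_z}$-component is a positive multiple of that of $b$, so the isotropy group does not change.

Thus $H_t(U)$ and $\pi_t(U)$ are modules over the monoid ring of $(\cL,\cap)$. By M\"obius inversion this ring is a product of copies of $\bZ$ indexed by $\cL$ (see \cite{Sol}). So every module $\pi$ over it splits naturally as
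\[
\pi=\bigoplus_{L\in\cL}\pi_L,
\]
where $e_K$ acts on $\pi_L$ as the identity if $L\le K$, and as zero otherwise. We say that $\pi_L$ has \emph{type} $L$, and that $L$ \emph{occurs} in $\pi$ if $\pi_L\ne0$. The tensor and torsion products of modules of types $K$ and $L$ have type $K\vee L$. The group $H_0(U)$ has type $J$, and $w(J)=0$.

\begin{prop}\label{prop:types}
The type $G$ does not occur in $H_*(U)$. If $t\ge1$ and $L$ occurs in $H_t(U)$ or in $\pi_t(U)$, then $w(L)\le t-1$.
\end{prop}

\begin{proof}
For homology we argue as for the Goresky--MacPherson formula \cite{GM}. Let $Y=\Int B^J$, and consider the complex of sheaves on $Y$ given by
\[
\cC^q=\bigoplus_{J=K_0<\dots<K_q<G}\bZ_{Y^{K_q}}.
\]
Here the $K_a$ lie in $\cL$, the sheaf $\bZ_{Y^K}$ is constant on the closed set $Y^K$, and the differential is the simplicial one in $K_1,\dots,K_q$. The stalk at $y$ is the augmented cochain complex of the poset $\{K\in\cL:J<K\le G_y\}$. This poset is empty if $y\in U$, and otherwise it has a greatest element. Hence $\cC$ resolves the extension by zero of the constant sheaf on $U$. We obtain a spectral sequence
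\[
E_1^{q,p}=\bigoplus_{K_0<\dots<K_q}H^p_c(Y^{K_q})\ \Longrightarrow\ H^{p+q}_c(U)\cong H_{m-p-q}(U).
\]
Since $Y^K$ is a contractible manifold, $H^p_c(Y^K)$ is $\bZ$ for $p=m-c(K)$ and is zero otherwise.

Let $z\in Z^J$. The set $\iota_z^{-1}(Y^K)$ is $Y^K$ if $K\le G_z$, and it is empty otherwise. So $\iota_z^{-1}\cC$ is the quotient of $\cC$ in which only the chains with $K_q\le G_z$ are kept. This quotient map, followed by extension by zero along $\iota_z$, induces an endomorphism of the spectral sequence. By (a), on the summand of a chain ending in $K$ it is $s(z)$ if $K\le G_z$, and zero otherwise. On $H^*_c(U)$ it is extension by zero along $\iota_z:U\to U$, which corresponds to $s(z)e_{G_z}$ under Poincar\'e duality.

Every member of $\cL$ is of the form $G_z$. So a chain of length $q$ ending in $K$ contributes only the type $K\ne G$, and only in degree $t=c(K)-q$. If $t\ge1$, then $K\ne J$, and $t\ge c(K)-h(K)\ge w(K)+1$.

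For homotopy we use induction on $t\ge2$. Let $P$ be the Postnikov section of $U$ that has the homotopy groups of degree less than $t$. The relative Hurewicz theorem gives a natural exact sequence
\[
H_{t+1}(P)\to\pi_t(U)\to H_t(U).
\]
On the Eilenberg--Mac Lane space $K(\pi_j(U)_L,j)$ each $e_K$ acts as the identity or as a constant map. The reduced homology of this space therefore has type $L$, and it vanishes below degree $j$. Now apply the K\"unneth theorem and the Serre spectral sequences of the Postnikov tower. They show that every type occurring in $H_{t+1}(P)$ is a join $L_1\vee\dots\vee L_r$, where $L_a$ occurs in $\pi_{j_a}(U)$, $j_a<t$ and $\sum j_a\le t+1$. By Lemma~\ref{lem:weight} and induction, its weight is at most $\sum(j_a-1)$. This is at most $t-1$ if $r\ge2$, and at most $t-2$ if $r\le1$.
\end{proof}

The one-point compactification $U^+$ is the finite $W$-complex $B^J/(\partial B^J\cup B^{>J})$. It is simply connected, being the quotient of a contractible complex by a connected subcomplex. For $L\in\cL$, define a based $W_L$-map
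\[
\gamma_L:U^+\to U^+
\]
by sending $\iota_z(b)$ to $b$ for $z\in Z^L$ and $b\in U$, and all other points to the base point.

\begin{prop}\label{prop:nil}
\begin{enumerate}
\item If $L$ occurs in $\pi_i(U)$, then $\gamma_L^*$ is nilpotent on $\widetilde H^{i+1}_{W_L}(U^+;\pi)$ for every $\bZ[W_L]$-module $\pi$.
\item Some power of $\gamma_J$ is null-homotopic as a based $W$-map.
\end{enumerate}
\end{prop}

\begin{proof}
On $\widetilde H^{m-t}(U^+;\bZ)\cong H_t(U)$, the map $\gamma_L$ induces $\sum_{z\in Z^L}s(z)e_{G_z}$. On the summand of type $K$ this is multiplication by $\sum_{z\in Z^{K\vee L}}s(z)$. By \eqref{eq:zero} it is zero unless $K\vee L=G$.

(1) Suppose that $m-t\ge i+1$ and that $K$ occurs in $H_t(U)$. By Lemma~\ref{lem:weight} and Proposition~\ref{prop:types},
\[
w(K\vee L)\le t+i-1\le m-2<w(G).
\]
So $\gamma_L$ induces zero on integral cohomology in all degrees at least $i+1$. Now apply Lemma~\ref{lem:shift}.

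(2) The type $G$ does not occur in $H_*(U)$, so $\gamma_J$ induces zero on $\widetilde H^*(U^+;\bZ)$. By Lemma~\ref{lem:shift} it is nilpotent on each group $\widetilde H^j_W(U^+;\pi_j(U^+))$. If a self-map of $U^+$ is constant on the $(j-1)$-skeleton, then it has an obstruction class in this group, which is natural under precomposition with cellular maps. So after precomposition with a power of $\gamma_J$ it can be made constant on the $j$-skeleton. Induction on $j$ finishes the proof.
\end{proof}

\subsection*{The induction over orbit types}

\begin{prop}\label{prop:standard}
For every filling $E$ there is an $r$ such that $\Phi^rE\sim B$.
\end{prop}

\begin{proof}
Let $\cS\subset\cI$ be closed under conjugation and under passage to larger members of $\cI$. Put $E^\cS=\partial E\cup\bigcup_{K\in\cS}E^K$. An \emph{$\cS$-identification} of $E$ is a $G$-diffeomorphism $f$ from a neighborhood of $E^\cS$ onto a neighborhood of $B^\cS$ which is the identity in the collar coordinates near the boundary. If $f$ is one, then $\Phi f$ restricts to an $\cS$-identification of $\Phi E$, because $G_{(z,a)}\le G_a$.

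Every filling has a $\emptyset$-identification, and an $\cI$-identification is a diffeomorphism $E\to B$. Let $f$ be an $\cS$-identification, and let $J$ be maximal in $\cI\setminus\cS$. By Lemma~\ref{lem:Phi}, it is enough to show that we can add the conjugacy class of $J$ to $\cS$ after finitely many replacements of $E$ by $\Phi E$ or by an equivalent filling.

We use the notation above for this $J$, and we put $U(E)=\{a\in\Int E:G_a=J\}$. This set is also simply connected. Choose a compact $W$-submanifold $M\subset U$ such that $U\setminus\Int M\cong\partial M\times[0,\infty)$ lies in the image of $f$. Let $M(E)$ be the complement of $f^{-1}(U\setminus M)$ in $U(E)$. Whenever we apply $\Phi$, we enlarge $M$ so that the interior of $M(\Phi E)$ contains $Z^J\times M(E)$.

\medskip
\noindent\textbf{Assertion 1.} \emph{After applying a power of $\Phi$, the diffeomorphism $f:\partial M(E)\to\partial M$ extends to a $W$-homotopy equivalence $M(E)\to M$.}
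\medskip

Since $W$ acts freely on $M(E)$ and $U$ is simply connected, $f$ extends over the $2$-skeleton as a $W$-map into $U$. Suppose that it has been extended over the $i$-skeleton, and put $\pi=\pi_i(U)$. The obstruction to continuing is a class
\[
o\in H^{i+1}_W(M(E),\partial M(E);\pi)=\widetilde H^{i+1}_W(U(E)^+;\pi).
\]
By \eqref{eq:rel}, $W$ permutes the summands $\pi_L$. By Shapiro's lemma, $o$ vanishes if all its components $o_L\in\widetilde H^{i+1}_{W_L}(U(E)^+;\pi_L)$ vanish.

We compute the obstruction $o'$ for $\Phi f$. This map is already defined on all of $U(\Phi E)$, with values in $U$, except on the open cells of dimension greater than $i$ in the interior of $Z^J\times M(E)$. Let $\tau$ be an $(i+1)$-cell of $M(E)$. The value of the new obstruction cocycle on $\{z\}\times\tau$ is the image of the old value on $\tau$ under $(\iota_z)_*=e_{G_z}$. So its component of type $L$ equals the old one if $z\in Z^L$, and it is zero otherwise. On all remaining cells the cocycle is zero. Hence
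\[
o'_L=\kappa_L^*\,o_L,
\]
where $\kappa_L:U(\Phi E)^+\to U(E)^+$ collapses the complement of $Z^L\times U(E)$ and projects to the second factor.

Since $E$ and $B$ are $\cF$-contractible, there is a $G$-homotopy equivalence $\theta:E\to B$ relative to the boundary, and $\Phi\theta$ is one for $\Phi E$. These maps induce based $W$-homotopy equivalences $\theta^+:U(E)^+\to U^+$ and $(\Phi\theta)^+:U(\Phi E)^+\to U^+$. The definitions give
\[
\theta^+\circ\kappa_L=\gamma_L\circ(\Phi\theta)^+.
\]
If we transport the classes to $U^+$ in this way, then $o'_L=\gamma_L^*o_L$. By Proposition~\ref{prop:nil}(1), the obstruction vanishes after finitely many applications of $\Phi$. The map can then be changed on the $i$-cells and extended over the $(i+1)$-skeleton.

Repeating this, and retracting $U$ onto $M$, we obtain a $W$-map $M(E)\to M$. Together with $f$ it gives a map $E^J\to B^J$ between contractible spaces which is a homeomorphism from $E^J\setminus\Int M(E)$ to $B^J\setminus\Int M$. By the Mayer--Vietoris sequence, $M(E)\to M$ is a homology equivalence. Both spaces are simply connected and $W$-free, so the assertion follows.

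\medskip
\noindent\textbf{Assertion 2.} \emph{After applying a power of $\Phi$ and passing to an equivalent filling, $f$ extends to a $W$-diffeomorphism $E^J\to B^J$.}
\medskip

We apply ordinary surgery theory \cite{Wal}, relative to the boundary, to the homotopy equivalence $M(E)/W\to M/W$. Note that $m\ge7$. Its normal invariant is a based homotopy class of maps $U^+/W\to F/O$, where $F/O$ is the classifying space for smooth normal invariants. The homotopy equivalence for $\Phi E$ is obtained by passing to the covering $(Z^J\times M)/W$ of $M/W$, embedding it by $\iota$, and extending by a diffeomorphism. Its normal invariant is therefore the pullback of the old one along $\gamma_J/W$. By Proposition~\ref{prop:nil}(2), we may assume that the normal invariant is trivial.

Choose a normal cobordism to the identity. Let $\sigma\in L^h_{m+1}(\bZ[W],\omega)$ be its surgery obstruction, where $\omega$ is the orientation character. The same covering and embedding construction gives a normal cobordism for $\Phi E$, with an obstruction $\sigma'$. By (a), for every $Q\le W$ we have
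\[
\res_Q\sigma'=\sum_{z\in Z^J/Q}s(z)\ind_{Q_z}^Q\res_{Q_z}\sigma.
\]
Let $Q$ be hyperelementary. It is solvable, so by (S) the preimages in $N_G(J)$ of all its subgroups lie in $\cF$. By \eqref{eq:zero}, the two $Q$-sets $\{z\in Z^J:s(z)=1\}$ and $\{z\in Z^J:s(z)=-1\}$ have equally many fixed points under every subgroup. So they are isomorphic, and the sum is zero. Theorem~\ref{thm:dress} gives $\sigma'=0$.

After one more application of $\Phi$ we therefore have a free $W$-equivariant $h$-cobordism $Y$ from $M(E)$ to $M$, relative to the boundary. We regard its boundary as $M(E)\cup_fM$. The normal bundle of $E^J$ in $E$, restricted to $M(E)$, extends to an $N_G(J)$-vector bundle $\nu$ over $Y$. The thin tube $G\times_{N_G(J)}D(\nu|M(E))$ embeds in $E\setminus E^\cS$. Attach $G\times_{N_G(J)}D(\nu)$ to $E\times[0,1]$ along the copy of this tube in $E\times\{1\}$.

The attached piece deformation retracts equivariantly onto the tube. It also retracts onto the rest of its boundary, which is induced from $S(\nu)\cup D(\nu|M)$. So the resulting cobordism is $G$-homotopy equivalent to both of its ends. Its new end is a filling equivalent to $E$. This filling is unchanged near $E^\cS$, and in its $J$-fixed set $M(E)$ has been replaced by $M$. After shrinking the domain of $f$, this proves the assertion.

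\medskip
\noindent\textbf{Assertion 3.} \emph{After applying a power of $\Phi$, the diffeomorphism $E^J\to B^J$ is covered by an $N_G(J)$-isomorphism $\psi$ of normal bundles that agrees with $df$ near $E^J\cap E^\cS$.}
\medskip

Regard the normal bundle of $E^J$ as a bundle over $B^J$. Near $\partial B^J\cup B^{>J}$, the derivative $df$ identifies it with the product bundle with fiber $V_J$. It therefore defines an $N_G(J)$-vector bundle $\xi$ over $U^+$. By (b), the corresponding bundle for $\Phi E$ is isomorphic to $\gamma_J^*\xi$. By Proposition~\ref{prop:nil}(2), we may assume that $\xi\cong U^+\times V_J$. After composing with an automorphism of $V_J$, this isomorphism agrees with the given identification at the base point. After a small deformation it does so near the base point. Smoothing it gives $\psi$.

\medskip
Finally, choose invariant metrics on $E$ and $B$ that are products near the boundary and make $f$ an isometry near $E^\cS$. Then $\exp\circ\,\psi\circ\exp^{-1}$ is a diffeomorphism between neighborhoods of $E^J$ and $B^J$, and it agrees with $f$ near $E^J\cap E^\cS$. Distinct translates of $E^J$ meet only inside $E^\cS$. So $f$ and the translates of this diffeomorphism fit together near $E^\cS\cup GE^J$. They give a local $G$-diffeomorphism that maps this compact set bijectively onto $B^\cS\cup GB^J$. On a smaller neighborhood it is the required identification.
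\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
By Lemma~\ref{lem:Phi} and Proposition~\ref{prop:standard}, we have $B'\sim\Phi^rB'\sim B$ for some $r$. Hence $S(V)=B\cup B'$ bounds a compact $\cF$-contractible $G$-manifold.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:simple} and \ref{thm:families}}\label{sec:thms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (1). For an almost semilinear action, $V^H=0$ holds exactly when $\Sigma^H=\{x\}$. So Lemma~\ref{lem:smith}, applied to the action of $K/H$ on $\Sigma^H$, gives (S). Lemma~\ref{lem:intersect} with $P=H\cap K$ gives (T). Thus (1) implies (2).

Assume (2). Let $\Delta$ be the manifold given by Lemma~\ref{lem:bound}, and put $\Sigma=D(V)\cup_{S(V)}\Delta$. Then $\Sigma^H$ is a homotopy sphere of dimension at least $8$ for $H\in\cF$, and it is the origin for $H\notin\cF$.

It remains to make these spheres standard. Choose a $G$-embedding $z\mapsto x_z$ of $Z\setminus\{z_0\}$ into $\Int D(V)\setminus\{0\}$. Let $\rho_z$ be the identity of $V$ if $s(z)=1$, and the reflection in $x_z^\perp$ if $s(z)=-1$. Remove the small disks $v\mapsto x_z+\epsilon\rho_z(v)$, $v\in D(V)$, from $\Sigma$, and glue in copies of $\Delta$ by these parametrizations. This does not change the fixed sets of subgroups outside $\cF$. For $H\in\cF$, the new fixed set represents $\sum_{z\in Z^H}s(z)[\Sigma^H]$ in the group of homotopy spheres. By \eqref{eq:zero} it is a standard sphere. This includes the case $H=1$, so (3) holds.
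\end{proof}

To apply the theorem we need small modules that satisfy (T). Exterior squares provide them.

\begin{lem}\label{lem:wedge}
Let $N\neq1$ be a perfect normal subgroup of $G$, and let $R$ and $V$ be $G$-modules with $R^N=0$ and $V^N=0$. Suppose that $V$ contains every irreducible constituent of $R\oplus\Lambda^2R$ on which $N$ acts nontrivially.
\begin{enumerate}
\item If $R^H\ne0$ and $R^K\ne0$, then $V^{H\cap K}$ is not the direct sum of $V^H$ and $V^K$.
\item If $R^H\ne0$ for every subgroup $H$ not containing $N$, then $V$ satisfies {\rm(S)} and {\rm(T)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $V^H\cap V^K=0$, so that $R^H\cap R^K=0$. Let $a_H$ and $a_K$ denote averaging over $H$ and $K$. These operators are the orthogonal projections onto the fixed subspaces. Choose unit vectors $u\in R^H$ and $v\in R^K$ with the greatest possible inner product. Then $a_Hv$ is a multiple of $u$, and $a_Ku$ is a multiple of $v$. The vector $\eta=u\wedge v$ is nonzero and fixed by $H\cap K$, and
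\[
a_H\eta=u\wedge a_Hv=0,\qquad a_K\eta=a_Ku\wedge v=0.
\]
If $N$ fixed $\eta$, it would preserve the plane spanned by $u$ and $v$. Being perfect, it would act trivially on that plane, contrary to $R^N=0$. So $\eta$ has a nonzero component in an irreducible summand on which $N$ acts nontrivially. This gives a nonzero vector of $V^{H\cap K}$ orthogonal to $V^H+V^K$.

(2) Here $V^H\ne0$ exactly when $H$ does not contain $N$. Condition (S) holds because $N$ is perfect, and (T) follows from (1).
\end{proof}

\begin{lem}\label{lem:dims}
Let $V_0\ne0$ be a faithful $G$-module with $V_0^G=0$ that satisfies {\rm(S)} and {\rm(T)}. Put $n_0=4\ell\dim V_0$. Then $n_0\in\bN_G$. If $V_0$ has irreducible constituents whose dimensions are at most $d$ and have greatest common divisor $1$, then $\bN_G$ contains every $n\ge n_0+d^2$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:main} applies to the sum of $4\ell$ copies of $V_0$ and any number of further constituents of $V_0$. Under the last hypothesis, every integer that is at least $d^2$ is a sum of dimensions of constituents.
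\end{proof}

For a $G$-set $\Omega$, let $\bR[\Omega]_0$ denote the orthogonal complement of $\bR[\Omega]^G$ in the permutation module. If $\Omega$ is transitive, then $\dim\bR[\Omega]_0^H$ is one less than the number of $H$-orbits.

\begin{proof}[Proof of Theorem \ref{thm:families}]
(1) Let $G=A_r$ or $S_r$ and $N=A_r$. Let $\Omega$ be the set of ordered $4$-tuples of distinct letters, and let $R=\bR[\Omega]_0$. For $r\ge25$, every $4$-transitive group of degree $r$ contains $A_r$ \cite{Cam}. By Lemma~\ref{lem:wedge}, the orthogonal complement $V_0$ of the $N$-fixed vectors in $R\oplus\Lambda^2R$ satisfies (S) and (T). We have $\dim V_0<r^8/2$, and $\ell<3r/2$ by \cite{CST}. The module $R$ has constituents of the consecutive dimensions $r(r-3)/2$ and $(r-1)(r-2)/2$. So $\bN_G$ contains every $n\ge3r^9+r^4$, by Lemma~\ref{lem:dims}.

The only nontrivial irreducible $A_r$-module of dimension less than $r(r-3)/2$ is the standard one, of dimension $r-1$ (see \cite{Ras}). So a tangential module $V$ of dimension less than $r(r-3)/2$ is a multiple of it. Let $H$ and $K$ be the alternating groups on $\{1,2,3\}$ and $\{3,\dots,r\}$. They generate $A_r$, and their fixed spaces in the standard module have dimensions $r-3$ and $2$. Hence $V=V^H\oplus V^K$, which contradicts Lemma~\ref{lem:intersect} with $P=1$.

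(2) Let $G=SL(r,2)$, let $\Pi$ be the set of nonzero vectors of $\mathbb F_2^r$, and let $R=\bR[\Pi]_0$. By \cite{TZ}, every nontrivial irreducible character other than that of $R$ has degree at least $(2^r-1)(2^{r-1}-4)/3>4^r/7$. So a tangential module $V$ of dimension less than $4^r/7$ is a multiple of $R$. Fix a complete flag. Let $P$ be its stabilizer, which is a $2$-group. Let $H$ be the stabilizer of its line, and let $K$ be the stabilizer of all its other members. These groups have $r$, $2$ and $r-1$ orbits on $\Pi$, and $H$ and $K$ generate $G$. Thus $V^P=V^H\oplus V^K$, contrary to Lemmas~\ref{lem:smith} and~\ref{lem:intersect}.

For the upper bound, let $\Omega$ be the set of ordered pairs of distinct elements of $\Pi$, and let $V_0=\bR[\Omega]_0$. This module contains $R\oplus\Lambda^2R$. Since $\dim V_0<4^r$ and $\ell<r^2$, it suffices to verify (S) and (T).

By Hering's theorem \cite[Appendix 1]{Lie}, a proper subgroup of $G$ that is transitive on $\Pi$ lies in a conjugate of $\Gamma=\Gamma L(1,2^r)$. This group has odd order $r(2^r-1)<|\Omega|$. So every proper subgroup of $G$ is intransitive on $\Omega$, and (S) follows because $G$ is perfect.

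Suppose that $H$ and $K$ violate (T), and put $J=H\cap K$. Then $J\ne H$ and $J\ne K$. If $\beta$ denotes the number of orbits on $\Omega$, then
\begin{equation}\label{eq:orbits}
\beta(H)+\beta(K)=\beta(J)+1.
\end{equation}
By Lemma~\ref{lem:wedge}(1), one of the two groups is transitive on $\Pi$, so we may assume that $H\le\Gamma$. As $r$ is prime, a nontrivial element of $\Gamma$ fixes at most one element of $\Pi$. So $\Gamma$ acts freely on $\Omega$, and $\beta(H)\le\beta(J)/3$.

Choose $g\in K\setminus J$. If a $J$-orbit on $\Omega$ is also a $K$-orbit, then each of its pairs lies in one of the proper subspaces $F_j=\ker(g-j)$, $j\in J$. For $j\ne j'$ we have $\dim(F_j\cap F_{j'})\le1$, so at most one $F_j$ has dimension greater than $(r+1)/2$. That subspace contains at most $|\Omega|/4$ pairs. A nonzero vector lies in $F_j$ for at most $r$ elements $j$. Since $r\ge17$, the other subspaces together contain at most
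\[
(2^r-1)\,r\,2^{(r+1)/2}\le|\Omega|/12
\]
pairs. Hence at most one third of the $J$-orbits are $K$-orbits. Every other $K$-orbit contains at least two $J$-orbits, so $\beta(K)\le2\beta(J)/3$. This contradicts \eqref{eq:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
(1) Let $N$ be the last term of the derived series of $G$, and let $V_0$ be the orthogonal complement of $\bR[G]^N$ in $\bR[G]$. It contains every irreducible module on which $N$ acts nontrivially. It is faithful, because its character is nonpositive away from the identity. Moreover $\dim V_0^H=[G:H]-[G:HN]$. By Lemma~\ref{lem:wedge} with $R=V_0$, it satisfies (S) and (T). By Lemma~\ref{lem:dims}, it remains to find for each prime $p$ a $G$-module without nonzero $N$-fixed vectors whose dimension is prime to $p$. Let $P$ be a Sylow $p$-subgroup of $G$.

Suppose that $p$ divides $|N|$. We argue as in \cite{Ber}. The perfect group $N$ has no normal $p$-complement, so by Tate's theorem \cite{Tat}, $P\cap N$ is not contained in the Frattini subgroup of $P$. Hence $P$ has a module without nonzero $(P\cap N)$-fixed vectors, of dimension $1$ if $p=2$ and of dimension $2$ if $p$ is odd. Induce it to $G$.

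Suppose that $p$ does not divide $|N|$. Then $p$ is odd, by the odd order theorem. A group on which a group of coprime order acts without nontrivial fixed elements is solvable \cite{Row}, so $C_N(P)\ne1$. The Glauberman correspondence gives a nontrivial $P$-invariant irreducible character of $N$, and this character extends to $NP$ \cite[13.1 and 8.16]{Isa}. Induce the extension to $G$ and take the underlying real module.

(2) The tangential module of an effective action on a connected manifold is faithful, which gives the lower bound. For alternating groups of degree $r\ge25$ we have $\mu=r-1$, and the upper bound follows from Theorem~\ref{thm:families}(1).

Let $G$ be a classical group whose natural module has dimension $d$ over a field with $q$ elements. By \cite{LS}, we have $\mu\ge q^{cd}$ for an absolute constant $c>0$. Let $\Pi$ and $\Omega$ be the sets of totally singular subspaces of dimensions $1$ and $2$, where in the linear case all subspaces count as totally singular. There is an absolute constant $d_0$ such that, for $d\ge d_0$, the group $G$ is transitive on $\Omega$ and no proper subgroup is \cite{LPS,GGP}. Assume that $d\ge d_0$, and put $R=\bR[\Omega]_0$. Let $V_0$ be the orthogonal complement of the $G$-fixed vectors in
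\[
R\oplus\Lambda^2R\oplus\bR[\Pi\times\Pi].
\]
It satisfies (S) and (T) by Lemma~\ref{lem:wedge}. Both $\dim V_0$ and $\ell\le d^2\log_2q$ are bounded by fixed powers of $\mu$.

By Lemma~\ref{lem:dims}, it is enough to show that no prime $p$ divides the dimensions of all constituents of $V_0$. If $p$ did, then every orbit of $G$ on $\Pi\times\Pi$ would have size $\equiv1\pmod p$. In particular $|\Pi|\equiv1$, and the number of orbits would be $\equiv|\Pi|^2\equiv1\pmod p$. There are two or three orbits, so $p=2$. But the orbits off the diagonal are invariant under exchange of the two factors, so they have even size. This is a contradiction.

The remaining groups are those of Lie type of bounded rank, and finitely many others. For them $|G|$ is bounded by a fixed power of $\mu$, again by \cite{LS}. The proof of (1) and Lemma~\ref{lem:dims} show that $\bN_G$ contains every $n\ge4\ell|G|+|G|^2$.
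\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A.~Bak and M.~Morimoto, \emph{The dimension of spheres with smooth one fixed point actions}, Forum Math. \textbf{17} (2005), 199--216.

\bibitem{Ber} Ya.~G.~Berkovich, \emph{Degrees of irreducible characters and normal $p$-complements}, Proc. Amer. Math. Soc. \textbf{106} (1989), 33--35.

\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{BQ} W.~Browder and F.~Quinn, \emph{A surgery theory for $G$-manifolds and stratified sets}, Manifolds (Tokyo, 1973), Univ. Tokyo Press, 1975, 27--36.

\bibitem{BKS} N.~P.~Buchdahl, S.~Kwasik and R.~Schultz, \emph{One fixed point actions on low-dimensional spheres}, Invent. Math. \textbf{102} (1990), 633--662.

\bibitem{Cam} P.~J.~Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. \textbf{13} (1981), 1--22.

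\bibitem{CST} P.~J.~Cameron, R.~Solomon and A.~Turull, \emph{Chains of subgroups in symmetric groups}, J. Algebra \textbf{127} (1989), 340--352.

\bibitem{Dre} A.~Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. \textbf{102} (1975), 291--325.

\bibitem{GGP} M.~Giudici, S.~P.~Glasby and C.~E.~Praeger, \emph{Subgroups of classical groups that are transitive on subspaces}, arXiv:2012.07213.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Isa} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{LM} E.~Laitinen and M.~Morimoto, \emph{Finite groups with smooth one fixed point actions on spheres}, Forum Math. \textbf{10} (1998), 479--520.

\bibitem{LMP} E.~Laitinen, M.~Morimoto and K.~Pawa\l owski, \emph{Deleting-inserting theorem for smooth actions of finite nonsolvable groups on spheres}, Comment. Math. Helv. \textbf{70} (1995), 10--38.

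\bibitem{LS} V.~Landazuri and G.~M.~Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{Lie} M.~W.~Liebeck, \emph{The affine permutation groups of rank three}, Proc. London Math. Soc. \textbf{54} (1987), 477--516.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, \emph{The maximal factorizations of the finite simple groups and their automorphism groups}, Mem. Amer. Math. Soc. \textbf{86} (1990), no.~432.

\bibitem{Luc} W.~L\"uck, \emph{Transformation Groups and Algebraic $K$-Theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{MS} P.~Mizerka and K.~\'Smietaniak, \emph{Nonexistence of one-fixed-point actions on spheres of direct products possessing a cyclic group as a factor}, arXiv:2611.39131.

\bibitem{MonSam} D.~Montgomery and H.~Samelson, \emph{Fiberings with singularities}, Duke Math. J. \textbf{13} (1946), 51--56.

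\bibitem{Mor1} M.~Morimoto, \emph{On one fixed point actions on spheres}, Proc. Japan Acad. Ser. A \textbf{63} (1987), 95--97.

\bibitem{Mor2} M.~Morimoto, \emph{Tangential representations of one-fixed-point actions on spheres and Smith equivalence}, J. Math. Soc. Japan \textbf{67} (2015), 195--205.

\bibitem{Mor3} M.~Morimoto, \emph{Construction of one-fixed-point actions on spheres of nonsolvable groups I}, Osaka J. Math. \textbf{60} (2023), 493--525.

\bibitem{MT} M.~Morimoto and S.~Tamura, \emph{Spheres not admitting smooth odd-fixed-point actions of $S_5$ and $SL(2,5)$}, Osaka J. Math. \textbf{57} (2020), 1--8.

\bibitem{Oli1} R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

\bibitem{Oli2} R.~Oliver, \emph{Smooth compact Lie group actions on disks}, Math. Z. \textbf{149} (1976), 79--96.

\bibitem{Pet} T.~Petrie, \emph{One fixed point actions on spheres I, II}, Adv. Math. \textbf{46} (1982), 3--14, 15--70.

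\bibitem{Ras} R.~Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem{Row} P.~Rowley, \emph{Finite groups admitting a fixed-point-free automorphism group}, J. Algebra \textbf{174} (1995), 724--727.

\bibitem{Sol} L.~Solomon, \emph{The Burnside algebra of a finite group}, J. Combin. Theory \textbf{2} (1967), 603--615.

\bibitem{Ste} E.~Stein, \emph{Surgery on products with finite fundamental group}, Topology \textbf{16} (1977), 473--493.

\bibitem{Tam} S.~Tamura, \emph{Smooth finite group actions on homology six-spheres with odd Euler characteristic fixed point sets}, arXiv preprint, July 2024.

\bibitem{Tat} J.~Tate, \emph{Nilpotent quotient groups}, Topology \textbf{3} (1964), suppl.~1, 109--111.

\bibitem{TZ} P.~H.~Tiep and A.~E.~Zalesskii, \emph{Minimal characters of the finite classical groups}, Comm. Algebra \textbf{24} (1996), 2093--2167.

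\bibitem{Wal} C.~T.~C.~Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
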